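\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\RR{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cR{\mathcal{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\title[Long deserts and arithmetic pseudo-Frobenius numbers]
{Long deserts in numerical semigroups and arithmetic pseudo-Frobenius numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cuong, Kien, Matsuoka and Truong conjectured that a numerical semigroup with $n$
minimal generators has a determinantal presentation whenever its pseudo-Frobenius
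numbers form an arithmetic progression of length $n-1$. First, we prove this when
the semigroup contains $n\alpha$, where $\alpha$ is the common difference. The
proof rests on the fact that, in the direction $\alpha$, the gaps occur in long
blocks. Next, we show that in general this property puts no restriction on the
embedding dimension: there are numerical semigroups with a bounded number of
generators in which every maximal interval of gaps is as long as we wish. The
conjecture in full remains open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The pseudo-Frobenius numbers of a numerical semigroup $S$ record the degrees of the
last syzygies of the associated monomial curve. Usually they say little about its
equations. A conjecture of Cuong, Kien, Matsuoka and Truong, first stated in
\cite{KM}, predicts an exception. Let $S$ have $n\geq 3$ minimal generators and
assume that
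\begin{equation}\label{eq:AP}
\PF(S)=\{h+\alpha,\ h+2\alpha,\ \dots,\ h+r\alpha\},\qquad \alpha>0,
\end{equation}
with $r=n-1$. The conjecture says that, for a suitable order of the variables, the
ideal of the curve is generated by the $2\times2$ minors of a matrix
\begin{equation}\label{eq:matrix}
\begin{pmatrix}
x_1^{m_1}&x_2^{m_2}&\cdots&x_n^{m_n}\\
x_2^{l_2}&x_3^{l_3}&\cdots&x_1^{l_1}
\end{pmatrix}.
\end{equation}
The converse follows from the Eagon--Northcott resolution.

The conjecture holds when $h=0$ \cite{GKMT} and for semigroups of maximal embedding
dimension \cite{KM}. Recently Kien \cite{Kien} proved it when $h$ has a unique
factorization, and Murai and Takahashi \cite{MT} gave a numerical criterion for
\eqref{eq:matrix}. Kobayashi and Matsuoka \cite{KoM} settled the Golod case and the
case $n=4$; their introduction lists the other known cases.

The conjecture contains a quantitative prediction, namely that \eqref{eq:AP}, for
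arbitrary $r$, forces
\begin{equation}\label{eq:bound}
n\geq r+1,
\end{equation}
see Remark \ref{rem:bound}. Moreover, \eqref{eq:AP} has a simple combinatorial
consequence, observed in \cite{KoM}: along every progression of difference $\alpha$,
the integers outside $S$ come in blocks of at least $r$ terms. We call such a
semigroup \emph{$(\alpha,r)$-spaced}. For $\alpha=1$ this means that every
\emph{desert} of $S$, that is, every maximal interval of gaps, has length at least
$r$. The present article examines how much of the conjecture follows from this
property.

\subsection{}
There are two main results.

In Section \ref{s:stable} we assume that $(r+1)\alpha\in S$. Then spacing implies
\eqref{eq:bound}, and the case of equality can be described (Theorem
\ref{thm:stable}). Combined with the theorem of Kien, this proves the conjecture
whenever $n\alpha\in S$. In particular it holds for $h<\alpha$, which extends the
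case $h=0$ of \cite{GKMT}.

In Section \ref{s:deserts} we drop this assumption, and \eqref{eq:bound} fails by
an unbounded amount. By Theorem \ref{thm:deserts} there is an absolute constant
$n_0$ such that, for every $r$, some $(1,r)$-spaced semigroup has at most $n_0$
generators. We know of no earlier $(\alpha,r)$-spaced semigroup with at most $r$
generators. The construction starts from a random periodic covering of a space of
large dimension by simplices.

We do not settle the conjecture in general. Section \ref{s:final} gives an
algebraic form of Theorem \ref{thm:deserts} and explains what separates its
examples from a counterexample.

\section{Preliminaries}\label{s:prel}

\subsection{Pseudo-Frobenius numbers}
Let $S\subset\NN$ be a numerical semigroup. We write $F(S)$ for its Frobenius
number and $e(S)$ for its embedding dimension, the number of its minimal
generators. For integers $x,y$ we set $x\leq_S y$ if $y-x\in S$. The set $\PF(S)$
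of pseudo-Frobenius numbers consists of the $\leq_S$-maximal elements of
$\ZZ\setminus S$. Hence
\begin{equation}\label{eq:PF}
x\notin S\quad\Longleftrightarrow\quad f-x\in S\ \text{ for some } f\in\PF(S).
\end{equation}
For $s\in S$ let $\supp(s)$ be the set of minimal generators $a$ with $a\leq_S s$.
A \emph{factorization} of $s$ is an expression of $s$ as a non-negative integral
combination of the minimal generators.

We will use the following result.

\begin{thm}[{\cite[Theorem 3.7]{Kien}}]\label{thm:kien}
Assume that $e(S)=n\geq3$ and that \eqref{eq:AP} holds with $r=n-1$. If $h$ has a
unique factorization, then the defining ideal of the semigroup ring of $S$ is
generated by the $2\times2$ minors of a matrix \eqref{eq:matrix}.
\end{thm}

\begin{rem}\label{rem:bound}
The conjecture implies \eqref{eq:bound}. Indeed, for a large odd integer $b$
consider the gluing $S'=2S+\NN b$. It is standard that $e(S')=e(S)+1$, that
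$\PF(S')=2\PF(S)+b$, and that the equations of $S'$ are those of $S$ together with
one equation of degree $2b$. If $S$ satisfies \eqref{eq:AP} with $r\geq e(S)$, we
repeat this operation until the embedding dimension is $r+1$. The last variable
then has larger degree than all but one of the minimal equations. This excludes
\eqref{eq:matrix}, where each variable occurs in at least two of the minors.
\end{rem}

\subsection{Spaced semigroups}
Let $\alpha\geq1$ and $r\geq2$. We say that $S$ is \emph{$(\alpha,r)$-spaced} if
$\alpha\notin S$ and
\begin{equation}\label{eq:spaced}
s\in S,\quad s+k\alpha\in S,\quad 1\leq k\leq r
\qquad\Longrightarrow\qquad s+\alpha\in S.
\end{equation}
In this case $k\alpha\notin S$ for $1\leq k\leq r$, and every integer outside $S$
belongs to a progression $x,x+\alpha,\dots,x+(r-1)\alpha$ which avoids $S$.

\begin{exam}
If $m>1$ and $m\equiv1\pmod r$, then the deserts of $\langle m,m+1,\dots,m+r\rangle$
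have lengths $m-1,\,m-1-r,\dots,r$. This semigroup is $(1,r)$-spaced and has $r+1$
minimal generators.
\end{exam}

For $r=e(S)-1$ the next lemma is contained in \cite[Lemma 3.3]{Kien} and
\cite[Lemma 3.1]{KoM}. Their argument works for all $r$.

\begin{lemma}\label{lem:spaced}
Assume \eqref{eq:AP} with $r\geq2$. Then $S$ is $(\alpha,r)$-spaced, and for
$s\in S$ one has $s+\alpha\notin S$ if and only if $s\leq_S h$.
\end{lemma}

\begin{proof}
Since $h+\alpha$ and $h+2\alpha$ are both pseudo-Frobenius, $\alpha\notin S$. Let
$s\in S$ and $s+\alpha\notin S$. By \eqref{eq:PF}, $h+(j-1)\alpha-s\in S$ for some
$1\leq j\leq r$. Adding $s$ we get $h+(j-1)\alpha\in S$, so $j=1$ and $s\leq_S h$.
Conversely, if $s\leq_S h$ and $1\leq k\leq r$, then $s+k\alpha\notin S$, because
$(h-s)+(s+k\alpha)\notin S$. The two implications together give \eqref{eq:spaced}.
\end{proof}

\subsection{Halves}
For a numerical semigroup $T$ put $T/2=\{x\in\NN: 2x\in T\}$. The spaced semigroups
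are exactly the halves of the semigroups satisfying \eqref{eq:AP}. The proof uses
the doubling construction of \cite{RGS,DS}.

\begin{prop}\label{prop:half}
$S$ is $(\alpha,r)$-spaced if and only if $S=T/2$ for a numerical semigroup $T$
such that $\PF(T)$ is an arithmetic progression of length $r$ and difference
$2\alpha$.
\end{prop}

\begin{proof}
If $T$ exists, it is $(2\alpha,r)$-spaced by Lemma \ref{lem:spaced}, hence $T/2$ is
$(\alpha,r)$-spaced. For the converse, fix an odd integer $f>3F(S)$ and set
$$W=\{x\in\ZZ:\ x+j\alpha\notin S\text{ for }0\leq j<r\},\qquad
T=2S\cup(f-2W).$$
Since $W-S\subset W$ and $\max W\leq F(S)$, the set $T$ is a numerical semigroup,
and $T/2=S$. We claim that $z\notin T$ if and only if $f+2j\alpha-z\in T$ for some
$0\leq j<r$. For odd $z$ this is the definition of $W$. For $z=2y$ it says that
$y\notin S$ if and only if $y-j\alpha\in W$ for some $0\le j<r$, which holds because
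$S$ is spaced. The numbers $f+2j\alpha$ are pairwise incomparable for $\leq_T$,
since $k\alpha\notin S$ for $0<k<r$. Therefore they form $\PF(T)$.
\end{proof}

\section{The case when $(r+1)\alpha$ belongs to the semigroup}\label{s:stable}

\subsection{}
In an $(\alpha,r)$-spaced semigroup, $(r+1)\alpha$ is the first positive multiple
of $\alpha$ which can be an element. We treat the case when it is one.

\begin{thm}\label{thm:stable}
Let $S$ be $(\alpha,r)$-spaced and assume that $(r+1)\alpha\in S$.

(a) One has $e(S)\geq r+1$.

(b) If $e(S)=r+1$, then the set $\{s\in S: s+\alpha\notin S\}$ has a largest element
for $\leq_S$, and this element has a unique factorization.
\end{thm}

\begin{proof}
Put $J=\{s\in S:s+\alpha\in S\}$. Then $J\neq\emptyset$, $J+S\subset J$ and
$0\notin J$. If $s\in J$, then $s+\alpha$ and $(s+\alpha)+r\alpha$ lie in $S$, so
$s+\alpha\in J$ by \eqref{eq:spaced}. Thus $J+\alpha\subset J$.

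Let $G$ be the set of $\leq_S$-minimal elements of $J$. For each $q\in G$ choose
$\sigma(q)\in G$ with $\sigma(q)\leq_S q+\alpha$. By induction,
\begin{equation}\label{eq:sigma}
\sigma^k(q)\leq_S q+k\alpha\qquad(k\geq0).
\end{equation}
Furthermore, \eqref{eq:spaced} applied to $s=b-a$ gives
\begin{equation}\label{eq:cancel}
a\leq_S b,\quad a\leq_S b+k\alpha,\quad 1\leq k\leq r
\qquad\Longrightarrow\qquad b-a\in J.
\end{equation}

(a) Let $q\in G$ and $1\leq k\leq r$. If a generator $a$ belonged to both
$\supp(q)$ and $\supp(\sigma^k(q))$, then \eqref{eq:sigma} and \eqref{eq:cancel}
would give $q-a\in J$, against the minimality of $q$. Applying this also to the
iterates of $q$, we find that $q,\sigma(q),\dots,\sigma^r(q)$ have pairwise disjoint
non-empty supports. Hence $e(S)\geq r+1$.

(b) Now these $r+1$ supports are singletons, whatever $q\in G$ is. So every element
of $G$ is a multiple of a generator, and by minimality each generator has at most
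one multiple in $G$. Fix $q\in G$ and number the generators so that
$\sigma^i(q)=m_ia_i$ for $0\leq i\leq r$. Then $G=\{m_0a_0,\dots,m_ra_r\}$. The
support of $\sigma^{r+1}(q)$ avoids $a_1,\dots,a_r$, hence $\sigma^{r+1}(q)=q$.

We claim that no sum $b=\sum u_ia_i$ with $0\leq u_i<m_i$ lies in $J$. Otherwise
take one with $\sum u_i$ minimal. We have $m_ia_i\leq_S b$ for some $i$. Since
$u_i<m_i$, there is $j\neq i$ with $u_j>0$. Choose $1\leq k\leq r$ with
$k\equiv j-i\pmod{r+1}$. Then $a_j\leq_S\sigma^k(m_ia_i)\leq_S b+k\alpha$, so
$b-a_j\in J$ by \eqref{eq:cancel}. This contradicts the choice of $b$.

On the other hand, every factorization of an element of $S\setminus J$ satisfies
$u_i<m_i$ for all $i$. Therefore $\sum(m_i-1)a_i$ is the largest element of
$S\setminus J$, and it has no other factorization.
\end{proof}

\subsection{}
We obtain the following case of the conjecture.

\begin{cor}\label{cor:CKMT}
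Let $e(S)=n\geq3$ and $\PF(S)=\{h+\alpha,\dots,h+(n-1)\alpha\}$ with $\alpha>0$. If
$n\alpha\in S$, in particular if $h<\alpha$, then the defining ideal of the
semigroup ring of $S$ is generated by the $2\times2$ minors of a matrix
\eqref{eq:matrix}.
\end{cor}

\begin{proof}
By Lemma \ref{lem:spaced}, $S$ is $(\alpha,n-1)$-spaced and the largest element in
Theorem \ref{thm:stable}(b) is $h$. Hence Theorem \ref{thm:kien} applies. If
$h<\alpha$, then $n\alpha>h+(n-1)\alpha=F(S)$.
\end{proof}

\section{Long deserts in bounded embedding dimension}\label{s:deserts}

\subsection{The main statement}
Without the assumption $(r+1)\alpha\in S$, no lower bound for $e(S)$ tending to
infinity with $r$ is possible.

\begin{thm}\label{thm:deserts}
For every $r\geq2$ there is a numerical semigroup $S\neq\NN$ with
$e(S)\leq10^{10^6}$ all of whose deserts have length at least $r$.
\end{thm}

The constant has not been optimized. The proof is completed in \ref{ss:proof},
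after some preparation.

Let us describe the idea. Take $p$ pairs of consecutive generators $a_i,a_i+1$.
They produce the intervals $\sum u_ia_i+[0,\sum u_i]$, which grow by one whenever a
generator is added. A desert between two such intervals therefore shrinks step by
step, and it must be filled by a third interval before it becomes short. This third
interval should reach the desert when it is already long, since otherwise it would
create short deserts of its own. For large $p$ this can be arranged, because every
point of a high-dimensional simplex is close to its boundary.

\subsection{Notation}
We fix
$$p=10^5,\qquad \beta=10p,\qquad \lambda=1000p,\qquad K=10\lambda=10^9<e^{21}.$$
Let $\mathbf e_1,\dots,\mathbf e_p$ be the standard basis of $\RR^p$ and
$\mathbf 1=\sum\mathbf e_i$. For $u\in\RR^p$ put $|u|=\sum u_i$, without absolute
values, and let $u^+$ and $u^-$ be the positive and negative parts, so that
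$u=u^+-u^-$. Inequalities between vectors, including strict ones, hold in every
coordinate, and $\lceil u\rceil$ is taken coordinatewise. Finally,
$Z_m=\{u\in\ZZ^p:|u|=m\}$. Each $Z_m$ consists of $K^{p-1}$ classes modulo the
lattice $KZ_0$.

\subsection{Two periodic sets}
The first set is chosen at random, as in the coverings of small multiplicity of
Erd\H os and Rogers \cite{ER}.

\begin{lemma}\label{lem:random}
There is a $KZ_0$-invariant set $P\subset Z_{2\lambda}$ with the following
properties.

(i) For each $v\in\RR^p$ with $|v|\geq7\lambda/2$ there is $w\in P$ with $w<v$.

(ii) For each $v\in\RR^p$ with $|v|=3\lambda$, fewer than $200$ points $w\in P$
satisfy $|(w-v)^+|\leq\beta$.
\end{lemma}

\begin{proof}
Put $c=1499p$ and $d=1001p$. From $p!\leq ep\,(p/e)^p$ we get
$$D:=\binom{c+p-1}{p-1}\geq\frac{c^p}{1499\,p!}\geq\frac{(1499\,e)^p}{1499\,ep}.$$
Include each class of $Z_{2\lambda}$ modulo $KZ_0$ in $P$ independently, with
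probability $\rho=21p/D$.

Let $v\in Z_{2\lambda+c}$. There are $D$ points $w\in Z_{2\lambda}$ with $w\leq v$,
and they lie in distinct classes since $c<K$. The probability that none is chosen is
at most $e^{-21p}$. Only the class of $v$ matters, so the probability that this
happens for some $v$ is at most $K^{p-1}e^{-21p}<1/2$.

Next, let $v\in Z_{2\lambda+d}$, and let $E$ be the number of $w\in Z_{2\lambda}$
with $|(w-v)^+|\leq\beta$. For such a $w$ the vector $x=v-w$ satisfies
$|x^-|\leq10p$ and $|x^+|\leq1011p$. In particular these points lie in distinct
classes, and
$$E\leq e^{1.111p}\sum_{x\in\ZZ^p}e^{-|x^+|/1000-|x^-|/100}
\leq e^{1.111p}\,(1+1000+100)^p\leq(1231\,e)^p.$$
Hence $\rho E\leq21\cdot1499\,ep^2\,(1231/1499)^p\leq e^{-0.19p}$. The probability
that at least $200$ of these points are chosen is at most
$(\rho E)^{200}\leq e^{-38p}$. The probability that this happens for some $v$ is at
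most $K^{p-1}e^{-38p}<1/2$.

Fix $P$ for which neither event occurs. If $v$ is as in (i), then
$\lceil v\rceil-\mathbf 1<v$ has coordinate sum at least $|v|-p\geq2\lambda+c$. So it
dominates a point of $Z_{2\lambda+c}$, and hence a point of $P$. If $v$ is as in
(ii), then $|\lceil v\rceil|\leq2\lambda+d$, so $v\leq\bar v$ for some
$\bar v\in Z_{2\lambda+d}$. Since $(w-\bar v)^+\leq(w-v)^+$, (ii) follows.
\end{proof}

We fix such a set $P$ and define a second $KZ_0$-invariant set by
\begin{equation}\label{eq:Q}
Q=\{q\in Z_{3\lambda-2\beta}:\ |(w-q)^+|>\beta\ \text{ for all } w\in P\cup KZ_0\}.
\end{equation}

\begin{lemma}\label{lem:patch}
For each $v\in\RR^p$ with $|v|=3\lambda$ there is $q\in Q$ with $q<v$.
\end{lemma}

\begin{proof}
Let $W$ be the set of $w\in P\cup KZ_0$ with $|(w-v)^+|\leq\beta$. For $w\in W$ we
have
$$|(v-w)^+|=|v|-|w|+|(w-v)^+|\leq3\lambda+\beta=3010p.$$
The coordinates of $v-w$ thus lie in an interval of length $3\lambda+2\beta<K$, so
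$W$ contains at most one point of $KZ_0$. By Lemma \ref{lem:random}(ii), $W$ has at
most $200$ elements. Averaging over the $p$ coordinates, we find an index $i$ with
$$\sum_{w\in W}(v_i-w_i)^+\leq200\cdot3010<9p.$$
Put $q=\lceil v\rceil-\mathbf 1-s\mathbf e_i$, where the integer $s$ is determined
by $|q|=3\lambda-2\beta$. Then $s\geq2\beta-p=19p$ and $q<v$. For $w\in W$ we get
$w_i-q_i>w_i-v_i+19p>\beta$. For the other $w\in P\cup KZ_0$ we have
$|(w-q)^+|\geq|(w-v)^+|>\beta$. Hence $q\in Q$.
\end{proof}

\subsection{A periodic arrangement of cones}
The \emph{height} of a point $(u,t)\in\RR^p\times\RR$ is $|u|$. Consider the cone
$$C=\{(u,t):\ u\geq0,\ 0\leq t\leq|u|\}$$
and its interior $C^\circ$. The monoid $C\cap\ZZ^{p+1}$ is generated by the $2p$
vectors $(\mathbf e_i,0)$ and $(\mathbf e_i,1)$. If $A=(w,t_0)$ and $u\geq w$, then
the part of $A+C$ lying over $u$ is the segment from $(u,t_0)$ to
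$(u,t_0+|u|-|w|)$. We call these two points a \emph{left end} and a \emph{right end}
of $A$, respectively.

Define
$$L=KZ_0\times K\ZZ,\qquad
\cA_1=(P\times\lambda\ZZ)\setminus(L+C),\qquad
\cA_2=Q\times(-\beta+\lambda\ZZ),$$
and put $\cA=L\cup\cA_1\cup\cA_2$ and $\Omega=\cA+C^\circ$. The three parts of $\cA$
have heights $0$, $2\lambda$ and $3\lambda-2\beta$. Each of $\cA_1$, $\cA_2$ is a
union of at most $10K^{p-1}$ cosets of $L$. Since $C+C^\circ\subset C^\circ$, the
open set $\Omega$ contains all of $(P\times\lambda\ZZ)+C^\circ$.

\begin{prop}\label{prop:cones}
(a) Every point of height at least $7\lambda/2$ lies in $\Omega$.

(b) Let $A,B\in\cA$ be distinct. If $z$ is a right end of $A$ and a left end of
$B$, then $z\in\Omega$.
\end{prop}

\begin{proof}
(a) Let $|u|\geq7\lambda/2$ and take $w\in P$ with $w<u$. Over $u$, the open cones
with apexes $(w,j\lambda)$, $j\in\ZZ$, contain the intervals
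$(j\lambda,\,j\lambda+3\lambda/2)$. These cover $\RR$.

(b) Write $z=(u,t)$ and $\tau=|u|$. By (a) we may assume $\tau<7\lambda/2$. Modulo
$\lambda$ we have
$$t\equiv\begin{cases}\tau&\text{if }A\notin\cA_2,\\
\tau+\beta&\text{if }A\in\cA_2,\end{cases}
\qquad\qquad
t\equiv\begin{cases}0&\text{if }B\notin\cA_2,\\
-\beta&\text{if }B\in\cA_2.\end{cases}$$

If both $A$ and $B$ lie in $\cA_2$, then $\tau\equiv-2\beta$ and
$\tau\geq3\lambda-2\beta$. So $\tau=3\lambda-2\beta$ and $A=z=B$, which is excluded.

If exactly one of them lies in $\cA_2$, then $\tau\equiv-\beta$, so
$\tau=3\lambda-\beta$. But $u\geq q$ and $u\geq w$ for some $q\in Q$ and
$w\in P\cup KZ_0$. By \eqref{eq:Q}, $\tau\geq|q|+|(w-q)^+|>3\lambda-\beta$, a
contradiction.

If both lie in $L$, then all coordinates of $z-A$ and $z-B$ belong to $[0,\tau]$.
As $\tau<K$, this forces $A=B$.

In the remaining case one of the two points lies in $\cA_1$ and the other in
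$L\cup\cA_1$. Then $t\equiv\tau\equiv0$, so $\tau\in\{2\lambda,3\lambda\}$. If
$\tau=2\lambda$, then $z$ coincides with each of $A,B$ which lies in $\cA_1$. Hence
$z\in\cA_1$ and the other point lies in $L$. This gives $z\in L+C$, against the
definition of $\cA_1$. Therefore $\tau=3\lambda$. By Lemma \ref{lem:patch} there is
$q\in Q$ with $q<u$. Then $(q,t-\beta)\in\cA_2$, and
$z-(q,t-\beta)=(u-q,\beta)\in C^\circ$ because $|u-q|=2\beta$.
\end{proof}

\subsection{From cones to numerical semigroups}\label{ss:proof}
The group $\ZZ^{p+1}/L$ has torsion. We remove it by dilating $L$ and perturbing it
by a bounded amount. This way of approximating a lattice is familiar from the
Frobenius problem, see \cite{AG}.

\begin{proof}[Proof of Theorem \ref{thm:deserts}]
Choose a basis $\epsilon_0,\dots,\epsilon_p$ of $\ZZ^{p+1}$ such that
$\epsilon_0=(0,1)$, the vectors $\epsilon_1,\dots,\epsilon_{p-1}$ form a basis of
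$Z_0\times\{0\}$, and $\epsilon_p=(\mathbf e_1,0)$. Thus
$K\epsilon_0,\dots,K\epsilon_{p-1}$ is a basis of $L$. For $N\geq1$ put $M=NK$ and
define a homomorphism
$$\varphi_N:\ZZ^{p+1}\to\ZZ,\qquad\varphi_N(\epsilon_j)=M^j.$$
As $N\to\infty$, the linear forms $\varphi_N/M^p$ converge to the height. The
kernel of $\varphi_N$ is $\{N\ell-\theta(\ell):\ell\in L\}$, where
$\theta:L\to\ZZ^{p+1}$ is the linear map with $\theta(K\epsilon_j)=\epsilon_{j+1}$.

Fix a set $\cR\ni0$ of representatives of $\cA$ modulo $L$. For $A=R+\ell\in\cA$,
with $R\in\cR$ and $\ell\in L$, put $A_N=NA-\theta(\ell)$. Let
$$S_N=\varphi_N\big(N\cR+(C\cap\ZZ^{p+1})\big).$$
For $z\in\ZZ^{p+1}$ we have $\varphi_N(z)\in S_N$ if and only if $z\in A_N+C$ for
some $A\in\cA$. A compact subset of $\Omega$ is covered by finitely many of the open
cones $A+C^\circ$, and $A_N/N\to A$ for each $A$. Therefore:
\begin{equation}\label{eq:compact}
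\text{if $Y\subset\Omega$ is compact, then }
\varphi_N(NY\cap\ZZ^{p+1})\subset S_N\text{ for all large }N.
\end{equation}
Expansion in base $M$ lifts each $x\in\NN$ to a point
$z(x)=\sum z_j\epsilon_j$ with $\varphi_N(z(x))=x$, where $0\leq z_j<M$ for $j<p$.
The height of $z(x)$ is $z_p=\lfloor x/M^p\rfloor$.

\smallskip
\emph{Step 1: for large $N$, $S_N$ is a numerical semigroup with few generators.}
Put $H=7\lambda/2$. By Proposition \ref{prop:cones}(a) we may apply
\eqref{eq:compact} to $Y=H\epsilon_p+\sum_{j<p}[0,K]\epsilon_j$. It shows that $S_N$
contains all $x$ with $\lfloor x/M^p\rfloor=HN$. Since $\epsilon_p\in C$, it
contains all $x\geq HNM^p$.

For large $N$, the value of $\varphi_N$ on each of the $2p$ generators of
$C\cap\ZZ^{p+1}$ is at least $M^p/2$. Each $R\in\cR\setminus\{0\}$ has height at
least $2\lambda>H/2$, so $\varphi_N(NR)\geq HNM^p/2$. Hence the sum of two such
values is at least $HNM^p$, and $S_N$ is closed under addition. It is a numerical
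semigroup, $1\notin S_N$, and
$$e(S_N)\leq2p+20K^{p-1}<10^{10^6}.$$

\smallskip
\emph{Step 2: for fixed $r$ and large $N$, $S_N$ is $(1,r)$-spaced.}
Suppose not. Then for infinitely many $N$ there are $x\in S_N$ and $2\leq k\leq r$
with $x+k\in S_N$ and $x+1\notin S_N$. By Step 1, $x<HNM^p$. Put $z=z(x)$; the
points $z/N$ are bounded. Choose $A,B\in\cA$, depending on $N$, with
$$z\in A_N+C,\qquad z+k\epsilon_0\in B_N+C.$$
The point $z+\epsilon_0$ lies in neither cone. So $A\neq B$ by convexity, $z$ is a
right end of $A_N$, and a left end of $B_N$ lies on the segment from $z$ to
$z+k\epsilon_0$.

We check that $A$ and $B$ take only finitely many values. Since
$\varphi_N(A_N)\geq0$, the element $z-A_N$ of $C\cap\ZZ^{p+1}$ has value at most
$HNM^p$, and hence height at most $2HN$. Thus $A_N/N=R+\ell-\theta(\ell)/N$ is
bounded. As $\theta$ is a fixed linear map, $\ell$ is bounded for large $N$. The
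same argument applies to $B$.

Passing to a subsequence, we may assume that $A$ and $B$ are constant and that
$z/N$ converges to a point $z_\infty$. This point is a right end of $A$ and a left
end of $B$, so $z_\infty\in\Omega$ by Proposition \ref{prop:cones}(b). Apply
\eqref{eq:compact} to a compact neighbourhood of $z_\infty$ in $\Omega$. For large
$N$ in the subsequence we get $x+1=\varphi_N(z+\epsilon_0)\in S_N$, a contradiction.
\end{proof}

\section{What do the examples say about the conjecture?}\label{s:final}

\subsection{}
Theorem \ref{thm:deserts} can be read in the semigroup ring
$R=\Bbbk[S]\subset\Bbbk[t]$ over any field $\Bbbk$. Consider the fractional ideal
$I=R+Rt$, which is not principal when $S\neq\NN$.

\begin{cor}\label{cor:sym}
For every $r$ there are a numerical semigroup ring $R$ of embedding dimension at
most $10^{10^6}$ and a non-principal two-generated fractional ideal $I$ such that
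$\Sym^k_R(I)\to I^k$ is an isomorphism for all $k\leq r$.
\end{cor}

\begin{proof}
The relations between the generators $1$ and $t$ of $I$ are spanned by
$t^{s+1}\cdot1=t^s\cdot t$, where $s,s+1\in S$. Hence the degree $x$ part of
$\Sym^k_R(I)$ has one basis vector for each maximal interval of the set
$\{j: 0\leq j\leq k,\ x-j\in S\}$. If $S$ is $(1,r)$-spaced and $k\leq r$, this set
is an interval or empty. So the surjection onto $I^k$ is bijective in each degree.
\end{proof}

\subsection{}
Let $S$ be as in Theorem \ref{thm:deserts}. By Proposition \ref{prop:half} it is the
half of a semigroup $T$ whose pseudo-Frobenius numbers form an arithmetic
progression of length $r$. The even minimal generators of $T$ are doubles of minimal
generators of $S$, so their number is bounded independently of $r$. We have no such
bound for the odd generators, and we do not claim that $T$ violates
\eqref{eq:bound}.

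The examples do show that \eqref{eq:bound}, and with it the conjecture, cannot be
derived from the spacing property \eqref{eq:spaced} alone. That property suffices
when $(r+1)\alpha\in S$. In general a proof has to use more of the duality
\eqref{eq:PF}.

\end{document}
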